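\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\td}{\tilde{\partial}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\title{Weakly distance-regular digraphs of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the commutative weakly distance-regular digraphs whose attached schemes are skew-symmetric and equivalenced. It follows that a weakly distance-regular digraph of prime order is a circuit, a doubly regular tournament or ${\rm Cay}(\mathbb{Z}_{13},\{1,3,9\})$. No automorphism is assumed.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{association scheme} $\mathfrak{X}=(X,\{R_i\}_{i=0}^d)$ on a finite set $X$ is a partition of $X\times X$ with the following properties (see \cite{BI}):
\begin{itemize}
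\item[(i)] $R_0$ is the diagonal;
\item[(ii)] the transpose of each $R_i$ is a part $R_{i^*}$;
\item[(iii)] for $(x,y)\in R_l$, the number $p_{i,j}^l$ of points $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $i,j,l$.
\end{itemize}
We put $k_i=p_{i,i^*}^0$ and $R_iR_j=\{R_l\mid p_{i,j}^l\neq0\}$. A relation $R_i$ \emph{generates} $\mathfrak{X}$ if the digraph $(X,R_i)$ is connected. The scheme is \emph{commutative} if $p_{i,j}^l=p_{j,i}^l$ always holds, \emph{skew-symmetric} if $i^*\neq i$ for all $i\ne0$, and \emph{equivalenced} of \emph{valency} $k$ if $k_i=k$ for all $i\neq0$. A commutative scheme is \emph{pseudocyclic} if its non-trivial multiplicities are equal. Pseudocyclic schemes are equivalenced. The basic example is the cyclotomic scheme ${\rm Cyc}(q,d)$, whose relations are given by the cosets of the subgroup of index $d$ in ${\rm GF}(q)^\times$.

Munemasa, Wang and Yang \cite[Theorem 1.1]{MWY} proved the following statement for pseudocyclic schemes. In general they obtained $d=4$, and left open whether $|R_1^2|=3$ can occur; see also \cite{MWYZ}. Our first result settles this.

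\begin{thm}\label{main1}
Let $\mathfrak{X}$ be a commutative scheme generated by a non-symmetric relation $R_1$. Suppose that $k_1=k_2>1$, $2\notin\{1,1^*,2^*\}$ and
\[R_1^2\subseteq\{R_1,R_{1^*},R_2\},\qquad R_1R_{1^*}\subseteq\{R_0,R_1,R_{1^*},R_2,R_{2^*}\}.\]
Then $\mathfrak{X}\cong{\rm Cyc}(13,4)$.
\end{thm}

Let $\Gamma$ be a finite, simple, strongly connected digraph which is not undirected. Write $\partial$ for its distance and $\td(x,y)=(\partial(x,y),\partial(y,x))$. Following Wang and Suzuki \cite{WS}, we call $\Gamma$ \emph{weakly distance-regular} if the fibres of $\td$ form an association scheme, the \emph{attached scheme} $\mathfrak{X}(\Gamma)$.

Earlier classifications assume small valency or small intersection numbers \cite{Su,WS,YLW}, or a nearly extremal intersection number \cite{FWY}, or a group of automorphisms. In particular, the primitive weakly distance-regular circulants were determined in \cite{MWY}, and the weakly distance-regular circulants with one type of arcs in \cite{MWYZ}. The primitive ones have prime order, and the proof in \cite{MWY} uses both the addition and the multiplication of ${\rm GF}(p)$. Our main theorem shows that the field can be dispensed with. A \emph{doubly regular tournament} is the digraph of a non-diagonal relation of a non-symmetric scheme with $d=2$.

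\begin{thm}\label{main2}
A digraph is weakly distance-regular with a commutative, skew-symmetric and equivalenced attached scheme if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[{\rm(i)}] a doubly regular tournament;
\item[{\rm(ii)}] a circuit of odd length;
\item[{\rm(iii)}] ${\rm Cay}(\mathbb{Z}_{13},\{1,3,9\})$.
\end{itemize}
\end{thm}

By the work of Hanaki and Uno \cite{HU}, all three conditions are automatic in prime order.

\begin{cor}\label{prime}
A digraph with a prime number of vertices is weakly distance-regular if and only if it is a doubly regular tournament, a circuit or ${\rm Cay}(\mathbb{Z}_{13},\{1,3,9\})$.
\end{cor}

It is not known whether every scheme of prime order has the intersection numbers of a cyclotomic scheme, so the corollary cannot simply be reduced to the circulant case. Doubly regular tournaments are equivalent to skew Hadamard matrices \cite{RB}, and we make no attempt to list them.

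For pseudocyclic schemes we can also drop skew-symmetry, at the cost of a finite set of exceptions which we do not determine.

\begin{thm}\label{main3}
Up to isomorphism, only finitely many weakly distance-regular digraphs of diameter at least $3$ have a pseudocyclic attached scheme of valency greater than $1$.
\end{thm}

\section{Preliminaries}

Put $n=|X|$ and let $A_i$ be the adjacency matrix of $R_i$. In a commutative scheme, transposition permutes both the $A_i$ and the primitive idempotents. Comparing traces, we see that there are as many symmetric relations as real primitive idempotents.

\begin{lemma}\label{basic}
Let $\mathfrak{X}$ be commutative and equivalenced of valency $k$. Then $p_{i,j}^l=p_{l,j^*}^i$ for $i,l\neq0$. If $i\neq i^*$, then
\[\sum_l p_{i,i}^l=k,\qquad \sum_{l\neq0}p_{i,i^*}^l=k-1,\qquad \sum_l (p_{i,i}^l)^2=k+\sum_{l\neq0}(p_{i,i^*}^l)^2.\]
In particular, $k$ is odd if $\mathfrak{X}$ is skew-symmetric.
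\end{lemma}
\begin{proof}
The first three identities follow from \cite[Chapter II, Proposition 2.2]{BI}, and the fourth from ${\rm tr}(A_i^2A_{i^*}^2)={\rm tr}((A_iA_{i^*})^2)$. For the last claim, note that $p_{i,i^*}^l=p_{i,i^*}^{l^*}$.
\end{proof}

A \emph{Frobenius scheme} consists of the orbitals of a Frobenius group. A non-trivial irreducible character $\chi$ of the kernel induces an irreducible character occurring $\chi(1)$ times in the permutation character. Hence a commutative Frobenius scheme of valency $k$ has the following form. The set $X$ is an abelian group, $H$ is a fixed-point-free group of $k$ automorphisms of $X$, and the relation containing $(x,y)$ is given by the $H$-orbit of $y-x$. If $h\in H$ has order $e>1$, then
\begin{equation}\label{sum}
1+h+\cdots+h^{e-1}=0,
\end{equation}
because $h$ fixes every element in the image of the left side.

We shall use the following known results.

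\begin{lemma}\label{known}
The following hold.
\begin{itemize}
\item[{\rm(i)}] {\rm\cite{HU}} A scheme of prime order is commutative and equivalenced, and its non-trivial characters are algebraically conjugate.
\item[{\rm(ii)}] {\rm\cite{Su}} A weakly distance-regular digraph with all $k_i=1$ is a circuit or has even order.
\item[{\rm(iii)}] {\rm\cite{HKP}} An equivalenced scheme of valency $3$ is Frobenius.
\item[{\rm(iv)}] {\rm\cite{MP}} A pseudocyclic scheme of valency $k$ satisfies
\[\sum_{i=1}^dA_iA_{i^*}=(n-k)I+(k-1)J.\]
There is a function $f$ such that the scheme is Frobenius whenever $k>1$ and $d\geq f(k)$.
\end{itemize}
\end{lemma}

In the rest of this section, $\Gamma$ is weakly distance-regular, and $\mathfrak{X}(\Gamma)$ is commutative and equivalenced. We write $x\to y$ for an arc. A \emph{geodesic} is a shortest walk between its ends. We call $\td(x,y)$ the \emph{type} of the pair $(x,y)$ and of any walk from $x$ to $y$, and we identify types with relations. The type $(a,b)$ has \emph{level} $a$ and \emph{weight} $a+b$. The weight of a subwalk of a geodesic is at most that of the geodesic.

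For non-diagonal types $\pi,\rho$, put
\[p(\pi,\rho)=\sum_\delta p_{\pi,\delta}^\rho,\]
where $\delta$ runs over the types of level $1$. By Lemma~\ref{basic}, this number has two meanings.
\begin{itemize}
\item For $\td(x,y)=\rho$, it counts the vertices $z$ with $z\to y$ and $\td(x,z)=\pi$.
\item For $\td(x,z)=\pi$, it counts the vertices $y$ with $z\to y$ and $\td(x,y)=\rho$.
\end{itemize}
By commutativity, the same counts hold when the arc is attached at the initial vertex.

We call $\pi$ a \emph{predecessor} of $\rho$ if $p(\pi,\rho)>0$ and the level of $\pi$ is one less than that of $\rho$. Fix a pair of type $\rho$ and level at least $2$. The predecessors of $\rho$ are exactly the types obtained by deleting the last arc of a geodesic joining this pair, and also those obtained by deleting the first arc.

Let $c(\rho)$ be the sum of $p(\pi,\rho)$ over the predecessors $\pi$ of $\rho$. This is the number of last arcs of geodesics joining the pair. Considering the geodesics with a fixed first arc, we obtain
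\begin{equation}\label{mono}
c(\pi)\leq c(\rho)\quad\text{for every predecessor $\pi$ of $\rho$ of level at least $2$.}
\end{equation}

The next lemma takes the place of the group structure.

\begin{lemma}\label{key}
Let $\rho$ have level $a\geq3$, let $\rho'$ be a predecessor of $\rho$, and let $\pi$ be a predecessor of $\rho'$. Suppose that $\rho'$ is the only predecessor of $\rho$ having $\pi$ as a predecessor. If $(x_0,\ldots,x_a)$ is a geodesic of type $\rho$ with $\td(x_1,x_a)=\rho'$, then
\[\td(x_0,x_{a-1})=\rho'\iff\td(x_1,x_{a-1})=\pi.\]
In particular, if a type of level at least $3$ has only one predecessor, then so does that predecessor.
\end{lemma}
\begin{proof}
Choose $v\to v'$ and $z$ with $\td(v,z)=\rho'$ and $\td(v',z)=\pi$. Suppose that $z\to y$ and $\td(v,y)=\rho$. Then $\td(v',y)$ is a predecessor of $\rho$ having $\pi$ as a predecessor, so it equals $\rho'$. Hence $p(\rho',\rho)\leq p(\pi,\rho')$.

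There are $p(\pi,\rho')$ vertices $z\to x_a$ with $\td(x_1,z)=\pi$. By the same reasoning, each of them satisfies $\td(x_0,z)=\rho'$. They therefore exhaust the $p(\rho',\rho)$ vertices $z\to x_a$ with $\td(x_0,z)=\rho'$, which proves the equivalence. For the last claim, note that $\td(x_1,x_{a-1})$ may be chosen to be any predecessor of $\rho'$.
\end{proof}

\section{The proof of Theorem~\ref{main1}}

By \cite[Theorem 1.1]{MWY}, we have $d=4$. Thus $\mathfrak{X}$ is skew-symmetric and equivalenced of odd valency $k$, and $n=4k+1$. If $k=3$, the result follows from Lemma~\ref{known} (iii). Assume $k\geq5$, and write
\begin{align*}
A_1^2&=xA_1+yA_{1^*}+zA_2,\\
A_1A_{1^*}&=kI+x(A_1+A_{1^*})+w(A_2+A_{2^*}).
\end{align*}
Lemma~\ref{basic} gives $x+y+z=k$, $2x+2w=k-1$ and $y^2+z^2=k+x^2+2w^2$. Put $K=k-2$, $u=y-z$ and $v=5x-K$. Eliminating $y+z$ and $w$, we find $u^2=5x^2-2Kx+1$, that is, $v^2-5u^2=K^2-5$. Hence
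\begin{equation}\label{lower}
5(u+v)^2=4(K^2-5)+(v+5u)^2\geq4(K^2-5)>0.
\end{equation}

The matrix $A_1+A_{1^*}$ defines a strongly regular graph of valency $2k$ with $\lambda=3x+y$ and $\mu=z+2w$. Note that $\lambda+\mu=2k-1$, and that $\mu>0$ because $R_1$ generates $\mathfrak{X}$. The restricted eigenvalues $r>s$ satisfy $r+s=\lambda-\mu$ and $rs=\mu-2k$, so
\[r+s+1=u+v,\qquad (2r+1)(2s+1)=-n.\]
If they were irrational, their multiplicities would be equal, and taking the trace would give $r+s+1=0$. This contradicts \eqref{lower}, so they are integers.

Since $0<\mu<2k$, we have $r\neq0$ and $s\neq-1$. Thus $2r+1\geq3$ and $2s+1\leq-3$, whence
\[2|u+v|\leq n/3-3=4K/3.\]
Now \eqref{lower} yields $16K^2\leq180$. Therefore $k=5$ and $n=21$.

The graph or its complement then has eigenvalues $3$ and $-2$, with multiplicities $6$ and $14$. The non-trivial primitive idempotents of $\mathfrak{X}$ form two conjugate pairs, of ranks $3,3$ and $7,7$. Let $E$ have rank $3$. The entrywise product $E\circ E$ has rank at most $6$, and $E\circ\overline{E}$ is real of rank at most $9$. So neither involves an idempotent of rank $7$. Consequently $F=E+\overline{E}$ satisfies $F\circ F\in\langle J,F\rangle$, and $F$ has at most two distinct entries. But its entries are proportional to $1$, $3/10$ and $-4/10$, a contradiction.\qed

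\section{The proof of Theorem~\ref{main2}}

The listed digraphs are readily seen to have the stated properties. Conversely, let $\mathfrak{X}(\Gamma)$ be commutative, skew-symmetric and equivalenced of valency $k$. Then $k$ and $n$ are odd, and
\begin{equation}\label{skew}
\text{there is no type $(a,a)$ with $a\geq1$.}
\end{equation}
Opposite vertices of a shortest circuit of even length would violate \eqref{skew}, so the girth $g$ is odd. We treat $g=3$ and $g\geq5$ separately.

\subsection{The case $g=3$}

Put $\alpha=(1,2)$ and $\sigma=(2,3)$.

We claim that no type $\rho$ of level $3$ has $\alpha^*$ as its only predecessor. Suppose that $\rho$ does, and take a circuit $(x_0,x_1,x_2)$. If $x_2\to y$ and $\td(x_0,y)=\rho$, then $\td(x_1,y)=\alpha^*$ and $y\neq x_0$. Since also $x_2\to x_0$ and $\td(x_1,x_0)=\alpha^*$, we get
\[c(\rho)=p(\alpha^*,\rho)<p(\alpha,\alpha^*)\leq c(\alpha^*).\]
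This contradicts \eqref{mono} and proves the claim.

By the claim and \eqref{skew}, the type $(3,1)$ does not occur. The triangle inequality now gives
\[\alpha\alpha^*\subseteq\{(0,0),\alpha,\alpha^*,\sigma,\sigma^*\},\qquad \alpha^2\subseteq\{\alpha,\alpha^*,\sigma,(1,4),(2,4)\}.\]

\textbf{Case 1.} $\sigma\in\alpha\alpha^*$.

Here $k>1$, and $\alpha^*$ is a predecessor of $\sigma^*$. By the claim, $\sigma^*$ has a second predecessor. The only possible predecessor of $(4,1)$ or $(4,2)$ is $\sigma^*$, so neither type occurs by Lemma~\ref{key}. Theorem~\ref{main1} therefore applies to the scheme induced on a connected component of the relation $\alpha$. That component is ${\rm Cay}(\mathbb{Z}_{13},\{1,3,9\})$, and $k=3$. By Lemma~\ref{known} (iii) and \eqref{sum}, every arc of $\Gamma$ lies on a circuit of length $3$ and hence has type $\alpha$. Thus (iii) holds.

\textbf{Case 2.} $\sigma\notin\alpha\alpha^*$.

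By Lemma~\ref{basic}, $p_{\alpha,\alpha}^\alpha=p_{\alpha,\alpha^*}^\alpha=(k-1)/2$. The remaining numbers $p_{\alpha,\alpha}^\rho$ have sum $(k+1)/2$, and the sum of their squares is $(k+1)^2/4$. So exactly one of them is non-zero, and $\alpha^2\subseteq\{\alpha,\alpha^*\}$. Hence the components of $\alpha$ are doubly regular tournaments with $2k+1$ vertices. If there is only one component, then (i) holds.

Otherwise, take a component $Z$ and a vertex $x\notin Z$. Let $\rho=\td(x,y)$ with $y\in Z$. The number $e$ of vertices $y'\in Z$ with $\td(x,y')=\rho$ is a sum of intersection numbers, so it depends only on $\rho$. Thus the $k$ vertices of type $\rho$ from $x$ meet $k/e$ components. The union of these components consists of the vertices whose type from $x$ lies in $\{\rho\}\cup\rho\alpha\cup\rho\alpha^*$. Hence $k$ divides $(k/e)(2k+1)$, and $e=1$.

Therefore $\td(x,\cdot)$ is injective on $Z$. Each coordinate takes at most three values on $Z$, since $Z$ has diameter $2$. So $2k+1\leq9$ and $k\in\{1,3\}$. In both cases every arc has type $\alpha$, by Lemma~\ref{known} (ii), (iii) and \eqref{sum}. This contradicts the connectivity of $\Gamma$.

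\subsection{The case $g\geq5$}

The \emph{corner} of a walk $(x_0,\ldots,x_t)$ at an inner vertex $x_i$ is the type $\td(x_{i-1},x_{i+1})$. For a closed walk we read indices cyclically, so that every vertex has a corner. A \emph{$\sigma$-walk} is a walk of length at least $2$ all of whose corners equal $\sigma$. A closed walk is \emph{uniform} if its corners are all equal.

Suppose first that every closed walk is uniform. Any two walks of length $2$ lie on a common closed walk, so all of them have type $(2,g-2)$. Then all arcs have type $(1,g-1)$, and Lemma~\ref{basic} gives $k^2\leq k+(k-1)^2$. Hence $k=1$, and (ii) holds.

We may now assume that a non-uniform closed walk exists, and we shall reach a contradiction. Let $m$ be the least length of such a walk. Then $m>g\geq5$. Call a type \emph{light} if its weight is less than $m$, and write $U_a=(a,m-a)$.

Every closed walk of length less than $m$ is a $\sigma$-walk for some light $\sigma$ of level $2$. Indeed, if its corners had level $1$, we could delete vertices one at a time, each time getting a uniform closed walk with the same corner, until the length fell below $g$.

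The first step extends \cite[Lemma 4.2]{MWY}.

\begin{step}\label{lines}
Let $\sigma=(2,\ell-2)$ be a light type and $c=c(\sigma)$. Then $\ell$ is odd, and all arcs of $\sigma$-walks have the same type $\alpha$. Each arc of type $\alpha$ goes from $Y_0$ to $Y_1$ for a unique family $(Y_i)_{i\in\mathbb{Z}_\ell}$ of disjoint $c$-sets, called a \emph{line}, with these properties:
\begin{itemize}
\item[{\rm(a)}] any choice of $y_i\in Y_i$ gives a closed $\sigma$-walk;
\item[{\rm(b)}] any $\sigma$-walk whose first arc goes from $Y_i$ to $Y_{i+1}$ continues through $Y_{i+2},Y_{i+3},\ldots$.
\end{itemize}
\end{step}

A walk of length $2$ and type $\sigma$ extends to a closed walk $(x_i)$ of length $\ell\geq5$, which is a $\sigma$-walk. Its subwalks of length $\ell-2$ are geodesics, so $\td(x_0,x_a)=(a,\ell-a)$ for $2\leq a\leq\ell-2$. By \eqref{skew}, $\ell$ is odd.

Let $Y_i$ be the set of the $c$ vertices $y$ with $x_{i-1}\to y\to x_{i+1}$. Replacing $x_i$ by $y\in Y_i$ gives a closed walk of length $\ell$ which still has a corner $\sigma$, and hence is a $\sigma$-walk. So
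\begin{align*}
Y_i&\subseteq\{y\mid x_{i-1}\to y,\ \td(x_{i-2},y)=\sigma\},\\
Y_i&\subseteq\{y\mid y\to x_{i+1},\ \td(y,x_{i+2})=\sigma\}.
\end{align*}
Each set on the right has size $p(\delta,\sigma)\leq c$ for some type $\delta$ of level $1$. Hence both inclusions are equalities, and $\sigma$ has a unique predecessor $\alpha$.

We now have three descriptions of each $Y_j$, and one of them does not involve $x_i$. So the replacement changes no $Y_j$. Repeating it gives (a), and the first equality then gives (b). Disjointness follows from (a), and uniqueness from (a) and (b). Finally, every arc of type $\alpha$ begins a $\sigma$-walk. This proves Step~\ref{lines}.

\medskip

For $1\leq a\leq\ell-1$, let $T_a=T_a^\sigma$ be the type of the pairs in $Y_0\times Y_a$. Thus $T_1=\alpha$, $T_{\ell-1}=\alpha^*$, and $T_a=(a,\ell-a)$ otherwise. These types are distinct and light. Two distinct vertices in the same set $Y_i$ of a line are called \emph{twins} (for $\sigma$). A walk of length at least $2$ is \emph{bent} if it is not a $\sigma$-walk for any light $\sigma$ of level $2$. For instance, a walk with two different corners is bent.

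\begin{step}\label{facts}
The following hold.
\begin{itemize}
\item[{\rm(i)}] A geodesic of length $a\geq2$ and weight $\ell<m$ is a $\sigma$-walk of type $T_a^\sigma$, where $\sigma=(2,\ell-2)$.
\item[{\rm(ii)}] A bent geodesic has weight at least $m$. If a closed walk of length $m$ is cut into two walks and one is bent, then the other is a geodesic.
\item[{\rm(iii)}] For a fixed light $\sigma=(2,\ell-2)$, every non-diagonal type contains a pair of non-twins. If two twins are joined by an arc, then $m=\ell+1$.
\end{itemize}
\end{step}

For (i), complete the geodesic to a closed walk of length $\ell$. It runs along a line with, say, $\ell'$ sets, so $\ell'$ divides $\ell$. Distances within this line are at most $\ell'$, so $\ell=\ell'$ by \eqref{skew}.

Statement (ii) holds because a bent walk lies on no closed walk of length less than $m$.

For (iii), a vertex lies on $k/c$ lines, so it has at most $(k/c)(c-1)<k$ twins. An arc between twins gives a closed walk of length $\ell+1$ with a corner $\sigma$. This is not a $\sigma$-walk, since $\ell\nmid\ell+1$. Hence $m=\ell+1$.

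\begin{step}\label{two}
The type $U_3$ occurs and has at least two predecessors.
\end{step}

Suppose not, and let $(x_i)$ be a non-uniform closed walk of length $m$. By Step~\ref{facts} (ii), if a subwalk of length $3$ has two different corners, then its complement is not bent. We may assume that the corners at $x_1$ and $x_2$ differ. Then the corners at $x_4,\ldots,x_{m-1}$ equal a light type $\sigma=(2,\ell-2)$.

Let $i\in\{0,1,2,3\}$ be least such that the corner at $x_i$ is not $\sigma$. The walk $(x_{i-2},\ldots,x_{i+1})$ has two different corners. So the corners at $x_{i+2},\ldots,x_{i+m-3}$ equal a light type $\sigma'$ of level $2$. If $m\geq7$, the corner at $x_{i+m-3}$ is $\sigma$. If $m=6$, the only light type of level $2$ is $(2,3)$. In either case $\sigma'=\sigma$, so only the corners at $x_i$ and $x_{i+1}$ can differ from $\sigma$.

After renumbering, $(x_0,\ldots,x_{m-1})$ is a $\sigma$-walk, with $x_0\in Y_0$ and $x_{m-1}\in Y_r$ for some line. Since $x_{m-1}\to x_0$, we have $r\in\{0,\ell-1\}$. Since the closed walk is not uniform, $r=0$. So the arc $(x_{m-1},x_0)$ joins twins, and $m=\ell+1$.

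Put $h=(\ell-1)/2\geq2$, and take an arc $(u,u')$ of the same type as $(x_{m-1},x_0)$ joining non-twins. A vertex of $Y_{-h}$ has type $T_h$ to both $x_{m-1}$ and $x_0$. Hence there is a vertex $v$ with $\td(v,u)=\td(v,u')=T_h$. A geodesic from $v$ to $u$, the arc $(u,u')$ and a geodesic from $u'$ to $v$ form a closed walk of length $m$. Both geodesics are $\sigma$-walks.

The corner at $v$ is not $\sigma$, because $u,u'$ are not twins. The corner at $u'$ is not $\sigma$, because $\td(u,v)=T_{h+1}\neq T_{h+2}$. Cut the closed walk at $u$ and at the vertex preceding $v$. Both parts are bent and have length $h+1$. By Step~\ref{facts} (ii) both are geodesics, contrary to \eqref{skew}.

\begin{step}\label{chain}
If $U_{a+1}$ occurs and $a\geq3$, then $U_a$ is a predecessor of $U_{a+1}$. Consequently $U_3,\ldots,U_{m-3}$ occur, $m$ is odd, and $m\geq7$.
\end{step}

Otherwise all predecessors of $U_{a+1}$ are light. Let $(x_0,\ldots,x_{a+1})$ be any geodesic of type $U_{a+1}$. Its two subwalks of length $a$ share a corner. By Step~\ref{facts} (i), it is a $\sigma$-walk for a light $\sigma=(2,\ell-2)$. It is a geodesic whose type is not light, so $a+1=\ell$, which determines $\sigma$.

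Thus $T_{\ell-1}$ is the only predecessor of $U_\ell$. Moreover, on the line of this walk, every $y$ with $x_a\to y$ and $\td(x_0,y)=U_\ell$ lies in $Y_0\setminus\{x_0\}$. Hence $c(U_\ell)<c(\sigma)$, contrary to \eqref{mono}.

The remaining statements follow from $U_{m-3}=U_3^*$ and \eqref{skew}.

\begin{step}\label{pred}
Put $\ell=m-2$ and $\sigma=(2,\ell-2)$. Then $\sigma$ occurs, $T_{\ell-2}$ is a predecessor of $U_{\ell-1}$, and $T_3$ is the only light predecessor of $U_4$. The type $U_3$ has exactly two predecessors, namely $\sigma$ and another type $\pi$.
\end{step}

By Step~\ref{two} and Lemma~\ref{key}, $U_4$ has at least two predecessors. So it has a light one. Let $T_3^\tau$ be any light predecessor of $U_4$, written as in Step~\ref{facts} (i).

We show by induction that $T_a^\tau$ is a predecessor of $U_{a+1}$ for $3\leq a\leq m-4$. Let $a\geq4$. By Step~\ref{chain} and induction, there is a geodesic $(x_0,\ldots,x_{a+1})$ of type $U_{a+1}$ such that $\td(x_1,x_{a+1})=U_a$ and $(x_1,\ldots,x_a)$ is a $\tau$-walk. Now $U_{a-1}$ is a predecessor of $U_a$ and of no light type. So Lemma~\ref{key} gives $\td(x_0,x_a)\neq U_a$. Hence $\td(x_0,x_a)$ is light, and it equals $T_a^\tau$ by Step~\ref{facts} (i).

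In particular $T_{m-4}^\tau$ has level $m-4$, so the weight of $\tau$ is at least $m-3$. This weight is odd and less than $m$. Therefore $\tau=\sigma$.

The only predecessor of $T_3$ is $\sigma$. Let $\pi\neq\sigma$ be a predecessor of $U_3$. Applying Lemma~\ref{key} to $U_4$, $U_3$ and $\pi$, we find that every geodesic $(x_0,\ldots,x_4)$ of type $U_4$ satisfies
\begin{equation}\label{rule}
\td(x_1,x_4)=U_3,\ \ \td(x_1,x_3)\neq\pi\quad\Longrightarrow\quad\td(x_0,x_3)=T_3.
\end{equation}
In that situation $\td(x_1,x_3)=\sigma$. So every predecessor of $U_3$ other than $\pi$ equals $\sigma$, and Step~\ref{two} completes the proof.

\medskip

From now on, $\sigma,\ell,\pi$ are as in Step~\ref{pred}. Lines, twins, $c$ and $T_a$ refer to $\sigma$.

\begin{step}\label{junction}
Suppose that a closed walk $(x_i)$ of length $m$ has corner $\sigma$ at $x_1$ and $x_5$, and corners different from $\sigma$ at $x_2$ and $x_4$. Then its corner at $x_0$ is $\sigma$.
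\end{step}

The walk $(x_3,\ldots,x_{m-1})$ is bent, so $(x_{-1},\ldots,x_3)$ is a geodesic. Since $(x_0,\ldots,x_3)$ is bent, $\td(x_{-1},x_3)=U_4$ and $\td(x_0,x_3)=U_3$. By \eqref{rule}, $\td(x_{-1},x_2)=T_3$. Hence $(x_{-1},\ldots,x_2)$ is a $\sigma$-walk.

\begin{step}\label{twins}
There are twins $z,z'$ with $\partial(z,z')=2$.
\end{step}

By Step~\ref{pred}, there is a geodesic $(x_0,\ldots,x_3)$ of type $U_3$ with $\td(x_0,x_2)=\sigma$. There is also a geodesic $(x_3,\ldots,x_m=x_0)$ of type $U_{\ell-1}$ with $\td(x_4,x_m)=T_{\ell-2}$. Neither is a $\sigma$-walk, as their types are not light and their lengths are less than $\ell$. So the corners at $x_2$ and $x_4$ differ from $\sigma$.

By Step~\ref{junction}, $(x_4,\ldots,x_m,x_1,x_2)$ is a $\sigma$-walk of length $\ell$. Thus $z=x_2$ and $z'=x_4$ are twins. By Step~\ref{facts} (iii), they are not joined by an arc.

\begin{step}\label{light}
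The type $\rho=\td(z,z')$ is light.
\end{step}

Since $\partial(z',z)\leq\ell$, the alternative is $\td(z',z)=U_\ell$. Assume this, and put $t=p(T_{\ell-2},U_{\ell-1})$. We estimate $p(T_{\ell-1},U_\ell)$ using each of its two meanings.

Fix a $\sigma$-walk $(y_0,\ldots,y_{\ell-1})$, and let $y_{\ell-1}\to y$ with $\td(y_0,y)=U_\ell$. If the corner at $y_{\ell-1}$ is $\sigma$, then $y$ is one of the $c-1$ twins of $y_0$ on the line of this walk. Otherwise $(y_1,\ldots,y_{\ell-1},y)$ is bent and has type $U_{\ell-1}$, which leaves at most $t$ choices. So
\[p(T_{\ell-1},U_\ell)\leq c-1+t.\]

Now let $(Y_i)$ be a line with $z,z'\in Y_0$. The $c$ vertices $w\in Y_{-1}$ satisfy $w\to z$ and $\td(z',w)=T_{\ell-1}$. By Step~\ref{chain}, there is a vertex $v$ with $z'\to v$ and $\td(v,z)=U_{\ell-1}$. Let $w$ be one of the $t$ vertices with $w\to z$ and $\td(v,w)=T_{\ell-2}$. Lemma~\ref{key}, applied to $U_\ell$, $U_{\ell-1}$ and $U_{\ell-2}$, shows that $\td(z',w)$ is light. Hence a geodesic $(z',v,\ldots,w)$ is a $\sigma$-walk, and $\td(z',w)=T_{\ell-1}$.

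The line of this walk contains the arc $(w,z')$. If $w\in Y_{-1}$, that line is $(Y_i)$, so $v\in Y_1$ and $\td(v,z)=T_{\ell-1}$, which is false. Therefore $p(T_{\ell-1},U_\ell)\geq c+t$, a contradiction.

\begin{step}
The final contradiction.
\end{step}

At least $c$ vertices have type $\sigma$ to both $z$ and $z'$. By Step~\ref{facts} (iii), choose non-twins $u,u'$ with $\td(u,u')=\rho$, and fix $y$ with $u\to y\to u'$. There are at least $c$ vertices $v$ with $\td(v,u)=\td(v,u')=\sigma$. Each gives a closed walk
\[(x_0=v,\ x_1,\ x_2=u,\ x_3=y,\ x_4=u',\ x_5,\ \ldots,\ x_m=v).\]
It has corner $\rho$ at $x_3$, and corner $\sigma$ at $x_1,x_5,\ldots,x_{m-1}$. Its corner at $x_0$ is not $\sigma$, since $u,u'$ are not twins.

Suppose $\rho=\sigma$, and let $(Y_i)$ be the line of $(u,y,u')$ with $u\in Y_0$. Since $v\neq u$, we can choose $v\notin Y_0$. Then the corner at $x_4$ is not $\sigma$. Neither is the corner at $x_2$, because $\td(v,u')=T_2\neq T_4$. This contradicts Step~\ref{junction}.

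Suppose $\rho\neq\sigma$. By Steps~\ref{lines} and~\ref{light}, the weight of $\rho$ is odd and less than $\ell$, so $m\geq9$. The walk $(x_6,\ldots,x_m,x_1)$ is bent. Hence $(x_1,\ldots,x_6)$ is a bent geodesic of weight $m$. Any two consecutive corners of it that differ are the predecessors $\sigma,\pi$ of $U_3$. So all its corners lie in $\{\sigma,\pi\}$, and $\pi=\rho$.

Three consecutive corners $\rho,\rho,\sigma$ would make $T_3^\rho$ a predecessor of $U_4$, contrary to Step~\ref{pred}. Thus the corner at $x_4$ is $\sigma$, and then so is the corner at $x_2$. It follows that $\td(x_0,x_3)=T_3$ and $\td(x_3,x_0)=T_{\ell-1}$. This gives $T_3=T_1$, a contradiction. Theorem~\ref{main2} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{prime}]
By Lemma~\ref{known} (i) and Theorem~\ref{main2}, we need only show that the attached scheme is skew-symmetric. Some rational matrix $A_i-A_{i^*}$ is non-zero. It has a non-zero value at some non-trivial character, and hence at all of them by conjugacy. So no non-trivial primitive idempotent is real, and $R_0$ is the only symmetric relation.
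\end{proof}

\section{The proof of Theorem~\ref{main3}}

In this section $\mathfrak{X}$ is pseudocyclic of valency $k>1$. Put $q=\lfloor\log_2(3k)\rfloor+1$ and $L=20q+12$. We first bound the diameter of every connected union of relations. For ${\rm Cyc}(p,d)$ this is Waring's problem modulo $p$, where stronger bounds are known \cite{Ko}. Second moment counts related to the one below appear in \cite{AIKS,MP}. The passage to directed distances is in the spirit of \cite{Ba}.

\begin{lemma}\label{growth}
Let $S$ be a symmetric, connected union of relations containing $R_0$, and let $s$ be its valency. Then the $L$-fold composition $S^L$ equals $X\times X$ or has valency greater than $ks$.
\end{lemma}
\begin{proof}
Suppose not, and fix $x\in X$. Let $N(i,z)$ be the number of $y$ with $(x,y)\in R_i$ and $(y,z)\in S$. Then
\begin{equation}\label{moment}
\sum_{i\geq1}\sum_zN(i,z)(N(i,z)-1)=(k-1)s(s-1).
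\end{equation}
Indeed, the left side does not depend on $x$. Sum it over $x$, and note that by Lemma~\ref{known} (iv) exactly $k-1$ points are in the same relation to two given distinct points.

Let $v_j$ be the number of points at $S$-distance $j$ from $x$. For $1\leq j\leq L$, put $w_j=v_{j-1}+v_j+v_{j+1}$, so that $w_j\geq s$. There are $v_j/k$ relations $R_i$ at distance $j$. For each of them, $N(i,\cdot)$ has sum $ks$ and at most $w_j$ non-zero terms. By the Cauchy--Schwarz inequality, it contributes at least $k^2s^2/w_j-ks$ to \eqref{moment}. Hence
\[\sum_{j=1}^L\frac{v_j}{w_j}<1+\frac{v_1+\cdots+v_L}{ks}\leq2.\]

So at most nine indices satisfy $v_j\geq w_j/5$, and some interval $[j-q,j+q]\subseteq[2,L-1]$ contains none of them. From any index in this interval we can move to an adjacent index and more than double $v$. Start at an index in $\{j-1,j,j+1\}$ where $v\geq s/3$, and move $q$ times. We reach an index in $[1,L]$ where $v>2^qs/3>ks$, a contradiction.
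\end{proof}

\begin{lemma}\label{diam}
Put $\Delta=L^{\lceil\log_kd\rceil}$. A connected union of relations of $\mathfrak{X}$ has undirected diameter at most $\Delta$, and directed diameter at most $(4\Delta^2\ln n+1)\log_2n$. If $k>(d+1)^3$, the directed diameter is at most $2$.
\end{lemma}
\begin{proof}
The symmetrization together with $R_0$ has valency greater than $k$, and $n=dk+1$. So the first bound follows by iterating Lemma~\ref{growth}.

For the second, pass to a minimal connected subunion. It has at most $\log_2n$ relations, since each added relation at least doubles the size of a component. Let $M$ be the product of the matrices $(I+A_i/k)/2$ over these relations.

The normalized columns of a non-trivial primitive idempotent are unit vectors with sum zero. Two of them are at distance at least $\sqrt2$, so the two at the ends of some arc are at distance at least $\sqrt2/\Delta$. Thus one of the chosen $A_i$ has an eigenvalue $\theta$ on this idempotent with ${\rm Re}\,\theta/k\leq1-\Delta^{-2}$. Then $|(1+\theta/k)/2|^2\leq1-1/(2\Delta^2)$. Hence $\|M^t-J/n\|<1/n$ for $t>4\Delta^2\ln n$. All entries of $M^t$ are then positive, which gives the second bound.

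Finally, all non-trivial eigenvalues have modulus less than $\sqrt n$ by Lemma~\ref{known} (iv). So for $i,l\neq0$,
\[nk\,p_{i,i}^l={\rm tr}(A_i^2A_{l^*})\geq k^3-\sqrt n\,nk.\]
This is positive if $k>(d+1)^3$, because $n\leq(d+1)k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\Gamma$ have diameter $D\geq3$ and attached scheme $\mathfrak{X}$. We must bound $n$. By Lemma~\ref{diam}, $k\leq(d+1)^3$, so $L$ and $\log n$ are $O(\log d)$. Choose $k_0$ such that $L\leq k^{1/5}$ for all $k\geq k_0$. For such $k$ we have $\Delta\leq Ld^{1/5}$, and so $D=O(d^{2/5}\log^4d)$. Weak distance-regularity gives $d\leq D^2$. Therefore $d$ and $n$ are bounded.

It remains to bound $n$ for each fixed $k<k_0$. By Lemma~\ref{known} (iv), we may assume that $\mathfrak{X}$ is Frobenius, with $X$ and $H$ as in Section 2. Write $\Gamma={\rm Cay}(X,S)$. An involution in $H$ would act as $-1$ by \eqref{sum} and make $\Gamma$ undirected, so $k$ is odd. The Sylow $3$-subgroups of a Frobenius complement are cyclic. Hence $H$ contains an element $h$ of order $e$, where $e$ is a prime greater than $3$, or $e=9$, or $e=k=3$.

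Since $H$ is fixed-point-free, $X$ is a module over $\mathbb{Z}[\zeta]$, where a primitive $e$th root of unity $\zeta$ acts as $h$. By \eqref{sum}, all arcs have types $(1,r)$ with $r<e$, so $|S|\leq k^2$. It suffices to show that each $x\in S$ is annihilated by a non-zero element of $\mathbb{Z}[\zeta]$ from a finite set depending only on $k$. The order of $x$ then divides the norm of that element, and $n$ is bounded.

Let $e>3$, so that $1,\zeta,\zeta^2,\zeta^3$ are linearly independent. Consider the $(4k+1)^4$ sums $y=\sum_{i=0}^3a_i\zeta^ix$ with $0\leq a_i\leq4k$. They satisfy $\partial(0,y)\leq16k$ and $\partial(y,0)\leq16k(k-1)$. So they take at most $k(16k+1)(16k^2-16k+1)<(4k+1)^4$ values. Two of them coincide, as required.

Let $e=k=3$. The elements of $S$ of type $(1,1)$, if any, form one $H$-orbit of size $3$ closed under negation. So they have order $2$. Let $x$ have type $(1,2)$, and put $y=(\zeta-1)x$. By \eqref{sum}, both $y$ and $-y$ are sums of three elements of $S$.

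If one of them is a shorter sum, then $2(\pm(\zeta-1)-\beta)x=0$, where $\beta$ is a sum of at most two cube roots of unity. The multiplier is non-zero, since $|\zeta-1|^2=3$ and $|\beta|^2\in\{0,1,4\}$. Otherwise $y$ and $-y$ both have type $(3,3)$ and so lie in one $H$-orbit. Then $(1+\zeta^i)(\zeta-1)x=0$ for some $i$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIKS} M. Arora, G. Ivanyos, M. Karpinski and N. Saxena, Deterministic polynomial factoring and association schemes, \emph{LMS J. Comput. Math.} 17 (2014), 123--140.

\bibitem{Ba} L. Babai, On the diameter of Eulerian orientations of graphs, \emph{Proc. 17th ACM--SIAM Symposium on Discrete Algorithms}, 2006, 822--831.

\bibitem{BI} E. Bannai and T. Ito, \emph{Algebraic Combinatorics I: Association Schemes}, Benjamin/Cummings, 1984.

\bibitem{FWY} Y. Fan, Z. Wang and Y. Yang, Weakly distance-regular digraphs of one type of arcs, \emph{Graphs Combin.} 38 (2022), Paper 89.

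\bibitem{HU} A. Hanaki and K. Uno, Algebraic structure of association schemes of prime order, \emph{J. Algebraic Combin.} 23 (2006), 189--195.

\bibitem{HKP} M. Hirasaka, K.-T. Kim and J. R. Park, Every 3-equivalenced association scheme is Frobenius, \emph{J. Algebraic Combin.} 41 (2015), 217--228.

\bibitem{Ko} S. V. Konyagin, Estimates for Gaussian sums and Waring's problem modulo a prime, \emph{Trudy Mat. Inst. Steklov.} 198 (1992), 111--124.

\bibitem{MWY} A. Munemasa, K. Wang and Y. Yang, Primitive weakly distance-regular circulant digraphs, arXiv:1908.08658.

\bibitem{MWYZ} A. Munemasa, K. Wang, Y. Yang and W. Zhu, Weakly distance-regular circulants, I, arXiv:2307.12710.

\bibitem{MP} M. Muzychuk and I. Ponomarenko, On pseudocyclic association schemes, \emph{Ars Math. Contemp.} 5 (2012), 1--25.

\bibitem{RB} K. B. Reid and E. Brown, Doubly regular tournaments are equivalent to skew Hadamard matrices, \emph{J. Combin. Theory Ser. A} 12 (1972), 332--338.

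\bibitem{Su} H. Suzuki, Thin weakly distance-regular digraphs, \emph{J. Combin. Theory Ser. B} 92 (2004), 69--83.

\bibitem{WS} K. Wang and H. Suzuki, Weakly distance-regular digraphs, \emph{Discrete Math.} 264 (2003), 225--236.

\bibitem{YLW} Y. Yang, B. Lv and K. Wang, Quasi-thin weakly distance-regular digraphs, \emph{J. Algebraic Combin.} 51 (2020), 19--50.

\end{thebibliography}

\end{document}
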